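\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Barchan fields with sand-exchanging collisions:\\
logarithmic coarsening and size selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A field of identical barchans is linearly unstable over distances far
shorter than the observed dune corridors. We follow the instability
into its nonlinear regime, using the kinetic equation of a steady
polydisperse field with no ansatz for the size distribution. Three
results are proved. First, if collisions pass sand from the larger dune
to the smaller one, every field that does not disappear coarsens, but
only logarithmically. Its mean width at a distance $x$ is asymptotic to
$\frac25w_0\ln x$, where $w_0$ is fixed by the horn size and the total
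sand flux, and the spread of the widths stays bounded. The constant
$\frac25$ depends neither on the inlet distribution nor on how much sand
is exchanged. Second, if very unequal dunes merge, a narrow corridor
still persists over a distance exponentially large in the reduced dune
size. Third, in the absence of merging, calving at an arbitrarily small
rate $\eps$ stops the coarsening and selects the width
$\frac25w_0\ln(1/\eps)$ to leading order.
\end{abstract}
\maketitle

Barchans travel across the desert in corridors along which their size
changes little for tens of kilometers \cite{EAC08}. Hersen {\it et al.}
\cite{H04} showed why this is surprising. A dune collects sand over its
whole width and releases it through its horns, so that large dunes grow
and small ones shrink. In addition, small dunes catch up with large
ones, and merging amplifies the contrast. Both instabilities develop
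over a relaxation length $\lambda_r$ of at most a few kilometers. These
authors concluded that a regulating mechanism was missing, and pointed
to the outcome of collisions and to changes of wind.

Both suggestions have been pursued. Colliding barchans can exchange sand
and separate \cite{SH03,HD05,DSH05}, and variable winds make dunes calve
smaller ones \cite{ECA05}. At the scale of a field, these processes have
mostly been studied by simulating dunes as particles
\cite{DGB10,D11,W13,G13,RB24}; see \cite{F26} for a review. Diniega
{\it et al.} \cite{DGB10} related the fate of such a model to its
collision rule and inlet distribution. Homogeneous or corridor-like
fields have been obtained with calving or fragmenting collisions
\cite{W13,G13,RB24}. On the analytical side, Robson {\it et al.}
\cite{RBA21} computed size distributions under aggregation,
fragmentation and exchange. The closest work is that of Dur\'an
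{\it et al.} \cite{D09}, who coupled the flux balance to collisions in a
master equation. They replaced the collision term by a relaxation
towards a Gaussian, assumed a steady state and fitted its mean size,
leaving open what sets that size. Their spatial simulations, in which
collisions create no dunes, coarsen downwind \cite{D11}.

Here we keep the full collision term and compute the size. The linear
instability of \cite{H04} remains, but $\lambda_r$ is not the length
over which the field changes. Once the sand carried by the dunes is
fixed, they can grow on average only if some of them vanish. A dune that
starts to shrink speeds up, meets a larger one and is refilled. The
chance of avoiding all such encounters is exponentially small, and we
find the exponent exactly. To our knowledge the resulting growth law and
selected size are new.

Some ideas come from other subjects. Without collisions our equation is
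that of interface-controlled Ostwald ripening, whose self-similar
solutions grow as a square root \cite{LS61,W61}. The collisions resemble
those of a granular gas, with volume in place of velocity. Our variance
inequality is modeled on Haff's cooling law \cite{H83,MM06}, and the idea
that tails are made of particles which have escaped collisions comes
from the same field \cite{EP97,BGP04}.

Section~\ref{model} presents the model and the three theorems.
Section~\ref{scales} establishes a separation of length scales.
Section~\ref{flux} treats the flux instability, Sec.~\ref{merge} the
collisional instability and Sec.~\ref{calve} calving. We end with the
limits of the approach.

\section{Dune field modeling. The kinetic equation}\label{model}

\subsection{Main equations}

We use the laws of \cite{H04} for a single dune. A barchan of width $w$
has volume $V=bw^3$ and speed $v=aQ/w$, where $Q$ is the saturated flux.
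In a free flux $q$,
\begin{equation}
\dot V=qw-Q(\Delta+\alpha w),\qquad \Delta>0 .
\end{equation}
As in \cite{H04}, the free flux is laterally homogeneous, dune positions
are uncorrelated, and the collision cross section is $w_1+w_2$.

Consider a field fed steadily at $x=0$. Let $j(x,w)\,dw$ be the number
of dunes crossing the position $x$ per unit time and unit transverse
length. The total sand flux $F=q+\int bw^3j\,dw$ is independent of $x$.
Per unit distance, the number of collisions of a dune of width $w$ is
\[
\int (w+w_2)\left|\frac1v-\frac1{v_2}\right|j(w_2)\,dw_2
=\frac1{aQ}\int|w^2-w_2^2|\,j(w_2)\,dw_2 .
\]
We assume $q\ge\alpha Q$ at the inlet and define
\begin{equation}
\gamma=\frac FQ-\alpha,\qquad w_0=\frac\Delta\gamma,\qquad
x_0=\frac{3ab\Delta}{\gamma^2}.
\end{equation}
Set $r=w/w_0$, $s=x/x_0$, $p=(q/Q-\alpha)/\gamma$ and
$f\,dr=bw_0^3\,j\,dw/(\gamma Q)$. Write $M_k=\int r^kf\,dr$, $N=M_0$ and
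$M=M_3$, and let a prime denote $d/ds$. All the parameters drop out of
the growth law, the sand balance and the collision rate:
\begin{equation}
r'=p-\frac1r,\qquad p=1-M,\qquad
\nu(r)=3\int|r^2-r_2^2|\,f(r_2)\,dr_2 . \label{laws}
\end{equation}
We call a solution of the first equation a \emph{trajectory}. The gap
$g=r_2-r_1$ between two trajectories obeys
\begin{equation}
g'=\frac g{r_1r_2}. \label{gap}
\end{equation}
This is the flux instability, with $\lambda_r=r^2x_0$.

For an observable $\psi(s,r)$, the kinetic equation reads
\begin{equation}
\frac d{ds}\int\psi f
=\int\Big[\partial_s\psi+\Big(p-\frac1r\Big)\partial_r\psi\Big]f
-\psi(s,0)J
+3\iint_{r_1<r_2}(r_2^2-r_1^2)\,\overline{[\psi]}\,f(r_1)f(r_2).
\label{kin}
\end{equation}
Here $J\ge0$ is the rate at which dunes vanish at $r=0$. The jump
$[\psi]$ is the sum of $\psi$ over outgoing dunes minus its sum over
incoming ones, and the bar is the average over outcomes. By a
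\emph{field} we mean any nonnegative density that solves this equation
along trajectories for all $s\ge0$, with finite moments. In particular,
a fraction $\exp(-\int\nu\,ds)$ of the dunes on a trajectory follow it
without colliding. Our statements apply to every such solution, and we
do not discuss well-posedness.

Taking $\psi=r^3$ gives
\begin{equation}
p'=3(M_1-pM_2), \label{p}
\end{equation}
so that $p$ and $M$ remain in $[0,1]$.

\subsection{Collision rules}

An \emph{exchange} produces two dunes with the same total volume as the
incoming pair, and multiplies their volume difference by $e\in[0,1]$:
\begin{equation}
\tilde r_{1,2}^{\,3}=\frac{r_1^3+r_2^3}2\mp e\,\frac{r_2^3-r_1^3}2 .
\end{equation}
The coefficient $e$ may be random, which accounts for the lateral
offset, and its law may depend on both widths. We assume only that
\begin{equation}
\sup_{r_1,r_2}{\rm Prob}(e>e_0)\to0\quad\mbox{as }e_0\uparrow1 .
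\label{hyp}
\end{equation}
Then $\kappa=\inf_{r_1,r_2}\overline{1-e^2}$ is positive. This rule
idealizes the finding that most simulated collisions conserve the number
of dunes and transfer sand to the smaller one \cite{D09}. The outgoing
widths lie between the incoming ones, and
\begin{equation}
[\psi]\le0\quad\mbox{whenever $\psi$ is a convex function of $r^3$.}
\label{convex}
\end{equation}
In particular $[r]\ge0$.

We also consider two other events. In a \emph{merger}, a single dune
takes the volume of the pair. In \emph{calving}, which occurs at a rate
$\eps$ per dune and per unit $s$, a dune splits into two. Each part
takes at least a fixed fraction $u_0>0$ of the volume.

\subsection{Results}

Brackets denote averages with respect to $f/N$. Define
\begin{equation}
\ell=N^{-1/3},\qquad R=\av{r^3}^{1/3}=M^{1/3}\ell,\qquad
\sigma=\frac{\av{r^6}}{R^6}-1 .
\end{equation}
A field is \emph{$K$-narrow} at a given position if
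\begin{equation}
\sigma\le K/\ell^2,\qquad |p-1/\ell|\le K/\ell^2,\qquad
\av{|r-R|}\ge1/K .
\end{equation}
For large $\ell$, its mean width is then $\ell+O(1)$, and the standard
deviation of its widths lies between two positive constants.

\begin{theorem}[Logarithmic coarsening]\label{t1}
Let all collisions be exchanges, without calving, and let $f(0,r)$ be
bounded with bounded support. Then either the field disappears
($M\to0$), or it is $K$-narrow for some $K$ and all large $s$, and
\begin{equation}
\av{w}\sim\frac25\,\frac{\Delta}{F/Q-\alpha}\,\ln\frac x{x_0}
\qquad(x\to\infty). \label{main}
\end{equation}
The field does not disappear if $\kappa MR\ge61$ at some position.
\end{theorem}

The least realistic part of this hypothesis is that a very small dune
survives an encounter with a very large one. The next result drops it.

\begin{theorem}[Persistence despite mergers]\label{t2}
Fix $0<\rho<1$. Let pairs with $r_1/r_2<\rho$ merge and the others
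exchange, without calving. For every sufficiently small $\delta>0$ there
are $c,\lambda_0>0$ with the following property. Suppose that
$\lambda=\ell(0)\ge\lambda_0$, that $p(0)\le2/\lambda$, and that all
inlet widths satisfy $|r/\lambda-1|\le\delta$. Then, for
$s\le\exp(c\lambda)$, at most a fraction $\exp(-c\lambda)$ of the dunes
has been lost. Moreover, dunes with $|r/\lambda-1|>2\delta$ account for
at most a fraction $\exp(-c\lambda)$ of both $N$ and $M$.
\end{theorem}

\begin{theorem}[Size selection]\label{t3}
Let all collisions be exchanges, and let dunes calve at rate $\eps>0$.
For every $K\ge1$ and $\delta>0$ there are $\ell_0,\eps_0>0$ with the
following property. If $\eps<\eps_0$ and the inlet is $K$-narrow, with
$\ell_0\le\ell(0)\le K\ln(1/\eps)$, then for all large $s$
\begin{equation}
\Big(\frac25-\delta\Big)\ln\frac1\eps\le\av r\le
\Big(\frac25+\delta\Big)\ln\frac1\eps .
\end{equation}
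\end{theorem}

Below, $c$ and $C$ are positive constants whose values may change from
line to line. Sections~\ref{scales} and \ref{flux} use the hypotheses of
Theorem~\ref{t1}, so that $N'=-J$ and $\ell$ is nondecreasing. Constants
there may depend on the field, but not on $s$.

\section{Length scales}\label{scales}

\subsection{Narrowing of the distribution}

In this section $z=r/R$, so that $\av{z^3}=1$ and
$\sigma=\av{(z^3-1)^2}$. The identities
$3(1-\av z)=\av{(z-1)^2(z+2)}$ and $3(1-\av{z^2})=\av{(z-1)^2(2z+1)}$
give
\begin{equation}
1-\sigma\le\av z\le1,\qquad 1-\sigma\le\av{z^2}\le1 . \label{low}
\end{equation}
H\"older's inequality also gives $\av{z^2}\ge(1+\sigma)^{-1/3}$.

We differentiate $1+\sigma=NM_6/M^2$. The drift of the widths
contributes
\[
\frac{6p}R\big(\av{z^5}-\av{z^6}\av{z^2}\big)
+\frac6{R^2}\big(\av{z^6}\av z-\av{z^4}\big)\le\frac{6\sigma}{R^2}.
\]
Indeed the first bracket is nonpositive because moments are log-convex,
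and $\av z\le1\le\av{z^4}$. For an exchange,
$[r^6]=-\frac12(1-e^2)(r_2^3-r_1^3)^2$. Take two independent dunes and
put $d=|z_1^3-z_2^3|$ and $Z=\max(z_1,z_2)$. Collisions contribute at
most $-\frac34\kappa(M/R)\av{|z_1^2-z_2^2|d^2}$. Now
$|z_1^2-z_2^2|\ge2d/(3Z)$, $\av{d^2}=2\sigma$ and $\av{Z^2}\le2$. By
H\"older's inequality,
$\av{d^3/Z}\ge\av{d^2}^{3/2}\av{Z^2}^{-1/2}\ge2\sigma^{3/2}$. Therefore
\begin{equation}
\sigma'\le\frac{6\sigma}{R^2}-\frac{\kappa M}R\sigma^{3/2}
+(1+\sigma)\frac{N'}N . \label{var}
\end{equation}

Put $y=\sigma^{-1/2}$ and $d\theta=ds/R$. No width exceeds $C+s$, so
$\theta\to\infty$ if dunes remain for all $s$. Equations (\ref{var}) and
(\ref{p}) give
\begin{equation}
\frac{dy}{d\theta}\ge\frac{\kappa M}2-\frac{3y}R,\qquad
\frac{d\ln M}{d\theta}\ge\frac{3(1-M)}{(1+\sigma)^{1/3}}-\frac3R .
\label{theta}
\end{equation}
Suppose that $M=m_0$ and $\kappa m_0R\ge61$ at some position. As long as
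$M\ge m_0/2$ we have $R\ge48/(\kappa m_0)$, because $N$ does not
increase. Thus $dy/d\theta\ge\kappa m_0/8$ whenever $y\le1$. After an
interval of $\theta$ of length at most $8/(\kappa m_0)$, we have
$\sigma\le1$, and this persists. During that interval $\ln M$ loses at
most $1/2<\ln2$. Afterwards $M$ increases whenever $M\le1/2$. Hence
$M>m_0/2$ for ever, which proves the last assertion of
Theorem~\ref{t1}.

\subsection{Flux adaptation and coarsening lengths}\label{sep}

Assume in this subsection that the field does not disappear and that
$\ell\to\infty$. Then $MR=M^{4/3}\ell$ is unbounded, so the criterion
above is met. It follows that $R\to\infty$ and, by (\ref{theta}), that
$M\to1$. For $Y=y/\ell$, inequality (\ref{var}) becomes
\begin{equation}
Y'\ge\frac{\frac12\kappa M^{4/3}-3Y}{R^2}
-Y\Big(\frac{y^2}2+\frac16\Big)\frac{N'}N . \label{Y}
\end{equation}
Since $N'\le0$, $Y$ is bounded away from zero, that is,
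$\sigma=O(\ell^{-2})$. Dividing (\ref{var}) by $1+\sigma$ and
integrating gives, with $\lambda=\ell(s)$,
\begin{equation}
\ln\frac{N(s)}{N(s+T)}\le\sigma(s)+\int_s^{s+T}\frac{6\sigma}{R^2}
\le\frac C{\lambda^2}\Big(1+\frac T{\lambda^2}\Big). \label{slow}
\end{equation}
We call $[s,s+\lambda^3]$ the \emph{window} starting at $s$. By
(\ref{slow}), $\ell=\lambda+O(1)$ throughout a window, although it
contains about $\lambda$ relaxation lengths.

By (\ref{p}) and (\ref{low}), $p$ relaxes at the rate
$3M_2\sim3/\lambda$ towards $M_1/M_2=[1+O(\lambda^{-2})]/R$. At a
distance $\lambda^2$ into the window we thus have $p=O(1/\lambda)$,
hence $R=(1-p)^{1/3}\ell=\lambda+O(1)$. After a further distance
$\lambda^2$, $p=1/\lambda+O(\lambda^{-2})$. Every large $s$ lies in the
remaining part of some window. Using also $|z-1|\le|z^3-1|$, we obtain
\begin{equation}
p=\frac1\ell+O(\ell^{-2}),\qquad R=\ell+O(1),\qquad
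\av{(r-R)^2}\le R^2\sigma=O(1). \label{narrow}
\end{equation}

\subsection{Orders of magnitude}

For identical dunes in equilibrium, with $n$ dunes per unit area,
$R=1+ab\,nw^3/\Delta$. Large $R$ therefore describes large or closely
packed dunes. In units of $x_0$, the flux adapts over a length of order
$R$ and the instability develops over $R^2$. We shall see that
coarsening takes a length $\exp[\frac52R+o(R)]$.

Take $a=56$, $b=0.011$, $\alpha=0.05$ and $\Delta=4.6$~m from
\cite{H04}, and $F\simeq Q/2$ as measured in Morocco \cite{EAC08}. Then
$w_0\simeq10$~m and $x_0\simeq42$~m. The right side of (\ref{main}) is
about $32$~m at $x=100$~km, and it gains about $9$~m when $x$ is
multiplied by ten. The distribution measured in a small-dune corridor
peaks near $25$~m \cite{EAC08}. This comparison only indicates the
scale, since $R\simeq3$ is too small for the corrections to be
negligible.

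\section{Flux instability}\label{flux}

We now prove Theorem~\ref{t1} for a field that does not disappear. At
this stage $\ell$ might still be bounded.

\subsection{The critical trajectory}\label{crit}

A trajectory that falls below $1$ reaches zero, since $p\le1$. The
trajectory issued from the top of the inlet support bounds all widths,
so it never reaches zero. By continuous dependence on initial values,
there is a lowest trajectory $\xi(s)\ge1$ that survives for ever. We
claim that, for some $K_0$ and every $\eta>0$,
\begin{equation}
M\ge c,\quad p\le\frac{K_0}\ell,\quad \xi\le K_0\ell,\quad
\ell(s_1)\le C_\eta\,\ell(s)\exp\{\eta[\tau(s_1)-\tau(s)]\}
\ \ (s\le s_1), \label{rough}
\end{equation}
where $\tau(s)=\int_0^s\ell^{-2}$, and that $\tau\to\infty$.

Suppose first that $\ell$ is bounded, so that $N$ has a positive limit.
Since $M_2\le N^{1/3}$, the rate $\nu(r)$ is bounded for bounded $r$. A
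trajectory with $r\le1/2$ reaches zero within a distance $1/4$, so a
fixed fraction of such dunes vanish within that distance. As $N$
converges, their number tends to zero. Hence $M$ and $M_1$ are bounded
below. Integrating (\ref{p}) gives $\int_s^{s+T}p\ge c_1T-C_1$ for all
$s$ and $T$. A trajectory that exceeds $C_1+1/c_1$ therefore never
returns to $1/c_1$. Thus $\xi$ is bounded, and the claim follows.

Suppose next that $\ell\to\infty$. In a window,
$r'=(r-\lambda)/(r\lambda)+O(\lambda^{-2})$. If $|r-\lambda|$ exceeds a
large constant and $r\le2\lambda$, then $|r-\lambda|$ grows
exponentially at a rate at least $1/(4\lambda^2)$. Before the window
ends, the trajectory has either vanished or passed $2\lambda$. In the
latter case the argument repeats in every later window. Hence
\begin{equation}
\xi=\ell+O(1). \label{xi}
\end{equation}
Each window adds about $\lambda$ to $\tau$ and only $O(1/\lambda)$ to
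$\ln\ell$. This proves the claim in the second case.

\subsection{Persistence of the instability}\label{persist}

Exchanges cannot reduce the field to a single size. To see this, we
measure the spread on each side of $\xi$ by
\[
U=\int(r-\xi)_+f,\qquad D=\av{(\xi-r)_+},
\]
where $(\cdot)_+$ is the positive part. The Appendix shows that $U>0$
for all $s$. We prove that
\begin{equation}
(\ln U)'\ge\frac{c-CD}{\ell^2}. \label{U}
\end{equation}

Take $\psi=(r-\xi)_+$ in (\ref{kin}). By (\ref{gap}), the drift
contributes $\psi/(r\xi)$ per dune. A pair lying on one side of $\xi$
has $[\psi]\ge0$, since $[r]\ge0$. For $r_1<\xi<r_2$, the outgoing sum
of $\psi$ is at least $(r_1+r_2-2\xi)_+$. Thus
$[\psi]\ge-\min(\xi-r_1,r_2-\xi)$, and
\[
3(r_2^2-r_1^2)[\psi]\ge-12\,r_2(r_2-\xi)(\xi-r_1).
\]
Assign each collision to its larger dune. A dune of width $r_2$ then
loses at most $12r_2\psi(r_2)ND$ per unit distance. Let $K_1$ be a large
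constant. If $r_2\le K_1\ell$, the net contribution of this dune is at
least $\psi(r_2)[1/(K_0K_1)-12K_1D]/\ell^2$.

If $r_2>K_1\ell$, consider partners with $r_1\le2\ell$. There are at
least $7N/8$ of them, because $M\le1$. By (\ref{hyp}), with probability
at least $1/2$ we have $e\le e_0$ for a fixed $e_0<1$. In that event
\[
\tilde r_1+\tilde r_2\ge r_2\Big[\Big(\frac{1-e_0}2\Big)^{1/3}
+\Big(\frac{1+e_0}2\Big)^{1/3}\Big]=(1+c_2)r_2,\qquad c_2>0,
\]
so that $[\psi]\ge c_2r_2-\xi-2\ell\ge c_2r_2/2$ for large $K_1$. The
resulting gain is at least $cNr_2^3$. For large $K_1$ it is more than
twice the loss, which is at most $12K_0\ell Nr_2^2$. The net
contribution is then at least $c\psi(r_2)/\ell^2$. This proves
(\ref{U}).

We can now exclude bounded $\ell$. Since $U\le M_1\le N^{2/3}$,
inequality (\ref{U}) would imply $\limsup D>0$. At arbitrarily large
$s$, a fixed fraction of the dunes would then lie a fixed amount below
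the bounded trajectory $\xi$. By (\ref{gap}), their trajectories would
reach zero within a bounded distance, with bounded collision rate. So
$N$ would drop by a fixed amount infinitely often, which is impossible.
Hence $\ell\to\infty$, and Sec.~\ref{sep} applies.

Next we bound the spread from below at every large $s$. From (\ref{p}),
$R'=p\av{r^2}/R^2-\av r/R^2-RN'/(3N)$. By (\ref{low}), $u=R-\xi$
satisfies
\[
u'=\frac u{R\xi}+O(\ell^{-3})-\frac{RN'}{3N}.
\]
By (\ref{slow}), the absolute values of the last two terms integrate to
$O(1/\lambda)$ over any stretch of length $\lambda^2$ in a window. At
the end of the window $u=O(1)$. Integrating backward, we find at its
beginning
\[
|u|\le C\exp(-\lambda/2)+\frac C\lambda\sum_{k\ge0}\exp(-k/2)
=O(1/\lambda).
\]
Thus $W=U/N$ obeys $W-D=\av r-\xi=O(1/\ell)$. For large $\ell$,
(\ref{U}) gives the logistic inequality
\begin{equation}
W'\ge W\,\frac{c-CW}{\ell^2}. \label{W}
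\end{equation}
Since $W>0$ and $\tau\to\infty$, both $W$ and $D$ are eventually bounded
below. As $\av{|r-R|}=W+D+O(1/\ell)$, the field is eventually
$K$-narrow.

\subsection{Loss of dunes: lower bound}

At the start of a window, $D\ge c$ and $\av{(\xi-r)^2}\le C$. By the
Cauchy--Schwarz inequality, a fixed fraction of the dunes have a gap
$g=\xi-r\ge c/2$. By (\ref{gap}), their trajectories reach zero within a
distance $C\lambda^2\ln\lambda$, which is inside the window. Along the
way, (\ref{narrow}) and (\ref{xi}) give
\[
\nu(r)\le3N(\xi^2-r^2)+3N\av{|\xi^2-r_2^2|}
=3Ng(\xi+r)+O(\lambda^{-2}).
\]
Since $ds=r\xi\,dg/g$ and $r=\lambda-g+O(1)$,
\begin{equation}
\int\nu\,ds\le\frac3{\lambda^2}\int_0^\lambda r(\lambda+r)\,dr
+O(\ln\lambda)=\frac52\lambda+O(\ln\lambda).
\end{equation}
The fraction of dunes that vanish in the window therefore satisfies
\begin{equation}
\frac1{N(s)}\int_s^{s+\lambda^3}J\ge\lambda^{-C}\exp(-5\lambda/2).
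\label{lower}
\end{equation}
Until $\ell$ reaches a large value $\Lambda$, each window has length at
most $\Lambda^3$ and lowers $\ln N$ by at least
$\Lambda^{-C}\exp(-5\Lambda/2)$. The total decrease is $O(\ln\Lambda)$.
The value $\Lambda$ is thus reached at some
$s\le\Lambda^C\exp(5\Lambda/2)$, so $\liminf\ell/\ln s\ge2/5$.

\subsection{Loss of dunes: upper bound}\label{up}

It remains to show that dunes which do collide cannot vanish much more
often. Consider a stretch that starts where $\ell=\lambda$ and on which
$|\ell-\lambda|\le\sqrt\lambda$. From now on $z=r/\lambda$. Fix
$0<\eta<1/4$ and $0<\beta\le1-\eta$, and define
\begin{equation}
S(z)=\int_{\min(z,1-\eta)}^{1-\eta}3t(1+t)\,dt,\qquad
\Phi=\exp[\beta\lambda S(z)],\qquad E=\lambda^3\int\Phi f .
\end{equation}
For $z<1-\eta$ we have $dS/d(z^3)=-(1+1/z)$, and beyond this point $S$
vanishes. So $S$ and $\Phi$ are convex in $z^3$. By (\ref{convex}), any
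collisions may be discarded in an upper bound for $E'$.

For a dune with $z<1-\eta$, the drift contributes
\[
\frac{3\beta}\lambda(1-p\lambda z)(1+z)\Phi
=\frac{3\beta}\lambda\,[1-z^2+o(1)]\,\Phi
\]
as $\lambda\to\infty$. We keep its collisions with partners such that
$|r_2-\lambda|\le2\sqrt\lambda$. By (\ref{narrow}) these are all but a
fraction $o(1)$ of the dunes, so the rate is
$(3/\lambda)[1-z^2+o(1)]$. Choose $e_0<1$ such that $e\le e_0$ with
probability at least $1-\eta/2$. In that event both outgoing dunes have
reduced volume at least $z^3+c$. Hence
$[\Phi]\le1-[1-2\exp(-c\beta\lambda)]\Phi$.

Since $\beta\le1-\eta$ and $1-z^2\ge\eta$, these collisions outweigh the
drift. Dunes with $z\ge1-\eta$ have $\Phi=1$ and no drift term. We
obtain
\begin{equation}
E'\le\frac{C-cE}\lambda-\Phi(0)\lambda^3J . \label{E}
\end{equation}
Initially $E\le\Phi(0)\le\exp(5\lambda/2)$, so $E\le C$ after the first
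window. Over a further distance $T$ within the stretch, (\ref{E}) then
gives
\begin{equation}
\lambda^3\int J\,ds\le\frac{C(1+T/\lambda)}{\Phi(0)}. \label{upper}
\end{equation}

For $\ell$ to rise from $\lambda$ to $\lambda+\sqrt\lambda$, a fraction
$[3+o(1)]/\sqrt\lambda$ of the dunes must vanish. By (\ref{slow}), the
first window accounts for only $O(1/\lambda)$. By (\ref{upper}), the
rise therefore takes a distance at least $\Phi(0)$ when $\lambda$ is
large. With $\beta=1-\eta$, this gives
$\limsup\ell/\ln s\le1/[(1-\eta)S(0)]$. As $\eta\to0$, $S(0)\to5/2$.
Together with the lower bound and $\av r=\ell+O(1)$, this proves
Theorem~\ref{t1}.

\section{Collisional instability}\label{merge}

With mergers, a sufficiently large dune absorbs its neighbors and can
run away. To prove Theorem~\ref{t2}, we show that such dunes appear
exponentially rarely.

Use $z=r/\lambda$, $t=s/\lambda$ and $d\mu=\lambda^3f\,dr$. The total
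number $n=\int d\mu$ starts at $1$, and $\int z^3d\mu=M\le1$. The drift
is $dz/dt=p-1/(\lambda z)$ and the collision kernel is
$3|z_1^2-z_2^2|$. Call $|z-1|\le2\delta$ the \emph{bulk}, and let
$\omega$ and $B$ be the number and the volume outside it. Put
$z_+=(1-2\delta)/\rho$, and take $\delta\le1/10$ so small that
\begin{equation}
\tfrac12(1+2\delta)^3(1+\rho^{-3})<z_+^3 . \label{delta}
\end{equation}
Then $z_+>1+2\delta$, so two bulk dunes never merge.

Let $\chi=\exp(-k\lambda)$, with $k>0$ to be fixed below. We work for
$t\le\chi^{-1/12}$, as long as
\begin{equation}
\omega\le\chi^{1/2},\qquad 1-n\le\chi^{1/24},\qquad B\le\chi^{1/24}.
\label{boot}
\end{equation}
These three quantities vanish at $t=0$. We shall show that for large
$\lambda$ none of them can reach its bound.

Under (\ref{boot}), $\int z\,d\mu\le1$ and $\int z^2d\mu\ge1/2$, so
(\ref{p}) preserves $p\le2/\lambda$. The mean of $z^3$ over the bulk is
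therefore $1+o(1)$. Consequently each of the intervals
$I_-=[1-2\delta,1+\delta/2]$ and $I_+=[1-\delta/2,1+2\delta]$ has
measure at least $c$.

\subsection{Small dunes}

Let $\Phi_-=\exp\{\beta_1\lambda[(1-\delta)^2-z^2]_+\}$. This function
is convex in $z^3$ and nonincreasing, so neither exchanges nor mergers
increase $E_-=\int\Phi_-d\mu$. The drift contributes at most
$2\beta_1\Phi_-$. A dune with $z<1-\delta$ meets partners in $I_+$ at a
rate at least $c$. A merger gives $[\Phi_-]\le-\Phi_-$. An exchange
gives $[\Phi_-]\le1-\Phi_-/2$ with probability at least $1/2$, as in
Sec.~\ref{up}. For a small fixed $\beta_1$ and large $\lambda$, we get
\[
\frac{dE_-}{dt}\le C-cE_--\Phi_-(0)\lambda^4J .
\]
Thus $E_-\le C$. The number of dunes below the bulk is at most
$C\exp(-\beta_1\delta\lambda)$. The number that have vanished at $z=0$
is at most $C(1+t)\exp(-\beta_1\delta\lambda)$.

\subsection{Large dunes}

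Here we cap the observable, so that it ignores the growth of runaway
dunes:
\[
\Phi_+=\exp\{\beta_2\lambda[\min(z,z_+)^3-(1+\delta)^3]_+\},\qquad
E_+=\int\Phi_+d\mu .
\]
We require $\beta_2z_+^3\le\beta_1\delta$. The drift acts only on
$1+\delta<z<z_+$, where it contributes at most $6\beta_2z_+^2\Phi_+$.
Collisions of pairs $z_1<z_2$ fall into four classes.

(i) \emph{Exchanges with $z_2\le z_+$.} Convexity gives $[\Phi_+]\le0$.
For $z_2>1+\delta$, the partners in $I_-$ are all in this class. As
above, they contribute at most $C-c\Phi_+(z_2)$. This absorbs the drift
if $\beta_2$ is small enough.

(ii) \emph{Mergers with $z_2\le z_+$.} Then $z_1<1-2\delta$. The total
contribution is at most $C\exp(-\beta_1\delta\lambda)\max\Phi_+\le C$.

(iii) \emph{Mergers with $z_2>z_+$, and exchanges with $z_1>z_+$.} The
cap gives $[\Phi_+]\le0$.

(iv) \emph{Exchanges with $z_1\le z_+<z_2$.} The kernel is bounded,
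since $z_2\le z_1/\rho$. The jump $[\Phi_+]$ is at most the value of
$\Phi_+$ for the smaller outgoing dune, hence at most $\Phi_+(z_2)$. If
$z_1$ is in the bulk, the volume of that outgoing dune is at most the
left side of (\ref{delta}). The bound then improves to
$\exp(-c_3\lambda)\Phi_+(z_2)$, with $c_3>0$.

Now fix $k=\min(\beta_2\delta,c_3)$. Adding the four classes gives
$dE_+/dt\le C+C(\omega+\chi)E_+$. By (\ref{boot}), $E_+\le C(1+t)$.
Combining the two tails, we find
\[
\omega\le C(1+t)\chi\le C\chi^{11/12}.
\]

Every merger involves a dune outside the bulk. By H\"older's inequality
and $M\le1$, the integral of $z^2$ outside the bulk is at most
$\omega^{1/3}$. The total merger rate is therefore at most
$3(\omega+\omega^{1/3})\le6\chi^{1/6}$. Including the dunes that vanish
at zero, we obtain $1-n\le C\chi^{1/12}$.

Finally take $\psi=[z^3-(1+2\delta)^3]_+$. Exchanges do not increase its
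integral, each merger adds at most $(1+2\delta)^3$, and the drift adds
at most $3\omega^{1/3}$ per unit $t$. Hence
$B\le\int\psi\,d\mu+C\omega\le C\chi^{1/12}$.

All three bounds in (\ref{boot}) are strictly improved for large
$\lambda$. By continuity they hold up to $t=\chi^{-1/12}$. This proves
Theorem~\ref{t2}, with $c=k/24$.

\section{Size selection by calving}\label{calve}

We return to exchanges and add calving, so that $N'=\eps N-J$. The
selected size is the one at which births balance the losses estimated in
Sec.~\ref{flux}. Put $L=\ln(1/\eps)$. We may assume $\delta<1/5$. In
this section constants are independent of $\eps$ and of the particular
$K$-narrow inlet.

\subsection{The field stays narrow}

Consider a finite stretch starting at the inlet on which
\begin{equation}
\ell_0/2\le\ell\le2KL . \label{range}
\end{equation}
For small $\eps_0$ we have $\eps\ll\ell^{-10}$ there. Calving conserves
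$M$ and lowers $M_6$, so (\ref{p}), (\ref{var}) and (\ref{Y}) still
hold. Since $N'/N\le\eps$, the last term of (\ref{Y}) is at least
$-Y/R^2$ whenever $Y\le1$. Hence $\sigma\le C/\ell^2$ as long as
$M\ge1/2$. For large $\ell_0$, (\ref{p}) and (\ref{low}) then prevent
$M$ from falling to $1/2$.

Births add only $\eps T$ to $\ln N$ over a distance $T$. Within a
window, the right side of (\ref{slow}) thus also bounds $\int|N'|/N$.
Estimates (\ref{narrow}) follow as before. They hold from $s=0$, because
the inlet is $K$-narrow. As $\ell$ moves by $O(1)$ per window, they
extend two windows beyond the stretch.

Take for $\xi$ the trajectory that equals $\ell$ at the end of these two
windows. The repulsion argument of Sec.~\ref{crit} gives (\ref{xi}).
The estimates $R-\xi=O(1/\ell)$ and $W-D=O(1/\ell)$ of
Sec.~\ref{persist} then hold on the whole stretch. In particular
$W(0)\ge1/(3K)$. Calving lowers $(\ln W)'$ by at most $2\eps$, so
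(\ref{W}) remains valid. Thus $D\ge c$ throughout. The probability of
not calving in a window is $1-o(1)$, so (\ref{lower}) holds for every
window starting in the stretch.

\subsection{Balance of births and losses}

Suppose first that $\ell=\lambda\le(2/5-\delta/2)L$ at some position. By
(\ref{lower}), the fraction of dunes lost in the next window exceeds
$3\eps\lambda^3$ when $\eps$ is small. The fraction born is at most
$2\eps\lambda^3$. So $\ell$ increases by a definite amount in each
successive window until it passes $(2/5-\delta/2)L$. Meanwhile it stays
above $\lambda-O(1)$.

Suppose next that $\ell=\lambda\ge(2/5+\delta/2)L$. In Sec.~\ref{up},
choose $\eta$ so small that $(1-\eta)(2/5+\delta/2)S(0)\ge1$, and take
$\beta=L/[\lambda S(0)]$. Then $1/(5K)\le\beta\le1-\eta$ and
$\Phi(0)=1/\eps$. A fragment of a dune of size $z$ has size at least
$u_0^{1/3}z$. Considering $z\le1/2$ and $z\ge1/2$ separately gives
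\[
S(u_0^{1/3}z)-S(z)\le\max\{S(0)-S(1/2),\,S(u_0^{1/3}/2)\}
\le(1-c)S(0).
\]
Calving therefore adds at most $2\eps\,\Phi(0)^{1-c}E=2\eps^cE$ to $E'$.
This is negligible compared with $E/\lambda$, so (\ref{E}) and
(\ref{upper}) still hold.

Over the distance $T=1/(\eps\sqrt\lambda)$, losses lower $\ln N$ by
$O(1/\lambda)$ in the first window and by $O(\lambda^{-3/2})$
afterwards. Births raise it by $\lambda^{-1/2}$. So $\ell$ stays between
$\lambda-\sqrt\lambda$ and $\lambda+O(1)$, as Sec.~\ref{up} requires,
and it ends at $\lambda-[1/3+o(1)]\sqrt\lambda$. This repeats until
$\ell$ is below $(2/5+\delta/2)L$.

It follows that $\ell$ never reaches either end of the range
(\ref{range}), so the estimates hold for all $s$. Moreover $\ell$ enters
the interval $|\ell/L-2/5|\le\delta/2$ at a finite distance, and never
afterwards leaves it by more than $O(1)$. Since $\av r=\ell+O(1)$,
Theorem~\ref{t3} follows.

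\section{Barchan corridors: what remains open}

The analysis of \cite{H04} gave the length over which a field of
identical dunes is destabilized. With exchanging collisions, that
instability saturates at a bounded spread of widths, and the length of a
corridor is set by a rare event, the loss of a dune. Exchanges alone
never select a size, but they slow coarsening to the law (\ref{main}).
For large $R$, a corridor then lasts exponentially longer than
$\lambda_r$, even if very unequal dunes merge. Without mergers, any weak
calving turns this slow drift into true selection. If $\lambda_c$ is the
mean distance a dune travels between two calvings, the selected width is
\[
\av w\simeq\frac25\,\frac\Delta{F/Q-\alpha}\,\ln\frac{\lambda_c}{x_0}
\qquad(\lambda_c\gg x_0).
\]
The amount of sand exchanged does not appear, because the exponent is
set by the dunes that avoid collisions.

These are asymptotic statements about a steady, laterally homogeneous
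mean-field model. They do not cover time-dependent disturbances,
correlations between neighbors, or collisions that increase the contrast
between comparable dunes, some of which occur in simulations \cite{D09}.
We have not determined the exponent in Theorem~\ref{t2}, nor treated
mergers and calving together. Measured distributions are also broader
than in our large-$R$ regime. Finally, neighboring Moroccan corridors
have different dune sizes at nearly equal total flux \cite{EAC08}. The
present theory does not explain this contrast, and the transverse
structure of barchan fields remains to be derived.

\appendix*
\section{Some dunes lie above the critical trajectory}

We prove that $U>0$ under the hypotheses of Sec.~\ref{flux}. As in the
theory of Ostwald ripening \cite{NP99}, the behavior of the inlet
distribution near its largest size matters. This is the only place where
the boundedness of $f(0,r)$ is used.

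If $\xi(0)$ is below the top of the inlet support, a positive number of
dunes start above $\xi$. Some of them avoid collisions over any finite
distance, so $U>0$. Suppose instead that $\xi(0)$ is the top of the
support. Then $r\le\xi$ for all dunes and all $s$.

Fix a large $s_1$, and let $\zeta$ be the trajectory with
$\zeta(s_1)=R(s_1)/2$. Followed backward, $\zeta$ increases wherever
$\zeta<\ell/K_0$, while $\ell$ does not increase. So $\zeta\ge c\ell$ on
$[0,s_1]$, with $c$ independent of $s_1$. Put $g=\xi-\zeta>0$ and
$A=\int(r^3-\zeta^3)_+f$. By (\ref{convex}), exchanges do not increase
$A$. Along a trajectory $r>\zeta$, the logarithmic derivative of
$r^3-\zeta^3$ is
\[
h(r)=\frac{3[p(r+\zeta)-1]}{r^2+r\zeta+\zeta^2}.
\]
Since $p\ge0$, we have
\[
h(\zeta)=\frac{2\zeta'}\zeta+\frac1{\zeta^2},\qquad
\partial_rh\le\frac{3(2r+\zeta)}{(r^2+r\zeta+\zeta^2)^2}
\le\frac1{\zeta^3}.
\]
Thus $A'\le[h(\zeta)+g/\zeta^3]A$. Together with
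$(\ln g)'=1/(\zeta\xi)$, this gives
\begin{equation}
\Big(\ln\frac A{\zeta^2g}\Big)'\le\frac{2g}{\zeta^3}. \label{A}
\end{equation}

Write $\tau_1=\tau(s_1)$. By (\ref{gap}) and (\ref{rough}),
\[
g(s)\le K_0\ell(s_1)\exp[-(\tau_1-\tau)/K_0^2].
\]
Taking $\eta=1/(8K_0^2)$ in (\ref{rough}) yields
$g/\ell\le C\exp[-c(\tau_1-\tau)]$. The right side of (\ref{A})
therefore has integral at most $C\int(g/\ell)\,d\tau\le C$. The inlet
density is bounded, so $A(0)\le Cg(0)^2$. Consequently
\[
A(s_1)\le C\ell(s_1)^3g(0)\le C\ell(s_1)^4\exp(-\tau_1/K_0^2)
\le C\exp[-\tau_1/(2K_0^2)],
\]
which tends to zero as $s_1\to\infty$. But
$A(s_1)\ge M-N\zeta^3=7M/8\ge c$, a contradiction.

\end{document}
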